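\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=3cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{itheorem}{Theorem}
\renewcommand{\theitheorem}{\Alph{itheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\kk}{\Bbbk}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fF}{\mathfrak F}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\HH}{\mathscr H}
\newcommand{\be}{\mathbf e}
\newcommand{\kg}{\kappa_{\mathrm{geo}}}
\newcommand{\ka}{\kappa_{\mathrm{alg}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\NH}{\mathrm{NH}}
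\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}

\title[Residues and the center conjecture]{A residue proof of the center conjecture and the comparison with quiver varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hu, Mathas, Shi and Webster identified the cohomology of a Nakajima quiver
variety, over any field, with the Jucys--Murphy center of a cyclotomic KLR
algebra, and deduced the center conjecture for Ariki--Koike algebras. We give
a shorter proof, in which the identification holds over any commutative ring.
The two algebras are quotients of one ring of symmetric polynomials, and we
show that the two kernels obey the same recursion, given by an explicit
residue. No quantization, categorical action or loop algebra is used.
\end{abstract}

\maketitle
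\tableofcontents

\section{Introduction}

Let $\Gamma$ be a finite graph with vertex set $I$, in which multiple edges
are allowed and loops are not. A dominant weight $\Lambda$ and an element
$\alpha$ of the positive root cone $Q^+$ determine two commutative rings: the
cohomology of the Nakajima quiver variety $\fM_\alpha=\fM_{\Lambda,\alpha}$,
and the center of the cyclotomic KLR algebra $R^\Lambda_\alpha$. The first
contains the Chern classes $c_{i;j}$ of the tautological bundles $\cV_i$, and
McGerty and Nevins \cite{MN} proved that they generate it. The second contains
the elements
\[e_{i;j}=\sum_\nu e_j(y_a\mid \nu_a=i)\,e(\nu),\]
where $e_j$ is the $j$th elementary symmetric polynomial. These generate a
subalgebra called the \emph{Jucys--Murphy (JM) center}.

Over $\C$, the two rings were identified in finite type A by Brundan
\cite{Bru}, and in finite type ADE by Shan, Varagnolo and Vasserot \cite{SVV}
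and by Webster \cite{WebC}. Webster also embedded the first ring in the second
outside finite type. For fields, the following statement is the main theorem
of Hu, Mathas, Shi and Webster \cite[Th.~A]{HMSW}. Our purpose is to give a
simpler proof of it.

\begin{itheorem}\label{thm:A}
Let $\kk$ be a commutative ring.
\begin{enumerate}
\item The rule $c_{i;j}\mapsto e_{i;j}$ defines an injective algebra
homomorphism
\[\phi\colon H^*(\fM_\alpha;\kk)\to Z(R^\Lambda_\alpha(\kk)),\]
whose image is the JM center.
\item When $\kk$ is a field, the following are equivalent: $\phi$ is
bijective; every central element lies in the JM center;
$\dim H^*(\fM_\alpha;\kk)\geq\dim Z(R^\Lambda_\alpha(\kk))$.
\item The conditions in \textup{(2)} hold when $\Gamma$ is a disjoint union
of $e$-cycles and the characteristic $p$ of the field $\kk$ is zero, is prime
to $e$, or equals $e$.
\end{enumerate}
\end{itheorem}

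The restriction on $p$ ensures that $R^\Lambda_\alpha(\kk)$ comes from a
cyclotomic Hecke algebra, for which the dimension of the center is known
\cite{Bru,HS1}.

Let $\HH_n$ be the Ariki--Koike algebra of type $G(r,1,n)$, with invertible
parameters $q,Q_1,\dots,Q_r$. The \emph{center conjecture} \cite{McG} describes
its center for $q\neq1$. It was known for semisimple algebras \cite{AK}, for
$r=1$ \cite{FG} and for $n=2$ \cite{McG}, before being settled in
\cite[Th.~B]{HMSW}. We recover it as well.

\begin{itheorem}\label{thm:B}
Over a field, and for $q\neq1$, the central elements of $\HH_n$ are exactly
the symmetric polynomials in the Jucys--Murphy elements $L_1,\dots,L_n$.
\end{itheorem}

The applications to $K$-theory in \cite[Th.~C]{HMSW} are derived there from
this result, and we do not revisit them.

Our starting point is that $H^*(\fM_\alpha;\kk)$ and the JM center are both
quotients of a ring $S_\alpha$ of symmetric polynomials. We write down residue
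operators $S_\alpha\to S_{\alpha-m\alpha_i}$. For either quotient, a
polynomial lies in the kernel exactly when all of its residues do
(Theorem~\ref{thm:rec}). The kernels therefore agree, by induction. This
argument relates to earlier work as follows.
\begin{itemize}
\item In \cite{HMSW}, the map $\phi$ is descended from the complex map of
\cite{WebC}, which comes from a quantization of $\fM_\alpha$. Injectivity is
proved by matching two actions of an integral form of a loop algebra, one of
them built from the Kac--Moody $2$-category. Here the recursion gives existence
and injectivity together, and none of these objects appears.
\item Our main new tool is a closed formula for a trace on the KLR algebra,
together with a direct proof that its radical is the cyclotomic ideal. That
$R^\Lambda_\alpha$ is a symmetric algebra was known by categorification
\cite[Prop.~3.10]{SVV}, \cite{WebK}. We use only the basis theorem for KLR
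algebras, although our treatment of the element
$\lambda_1\psi_1\cdots\psi_{n-1}$ is modeled on Kang and Kashiwara's
\cite[\S4]{KK}. Pole conditions for Hecke algebras go back to \cite{GKV}.
Residue formulas for Hecke correspondences, and the device of exchanging two
contours, are familiar from shuffle algebras \cite{Neg}.
\item We keep one idea from \cite[\S2.4]{HMSW}, which originates in
\cite[Prop.~12.3.2]{Nak01}: the Chow groups of the core are generated by a
descending induction on $\varepsilon_i$. We reprove this as
Lemma~\ref{lem:chow}. Since we treat the Hecke correspondence as a zero locus
in a flag bundle, we need neither its smoothness nor an excess intersection
calculation. The algebraic analogue, Lemma~\ref{lem:cocenter}, is a version of
spanning results in \cite{SVV,HS2}, and we prove it too.
\end{itemize}

Section~\ref{sec:geo} states the recursion and proves it for quiver varieties.
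Section~\ref{sec:alg} proves it for KLR algebras, and obtains
Theorem~\ref{thm:A}(1)--(2). Section~\ref{sec:A} deduces
Theorem~\ref{thm:A}(3) and Theorem~\ref{thm:B} by the same dimension count as
in \cite{HMSW}.

\section{Quiver varieties and residues}\label{sec:geo}

\subsection{Notation and the recursion}
Orient $\Gamma$, let $d_{ij}$ be the number of arrows $i\to j$, and put
$a_{ij}=2\delta_{ij}-d_{ij}-d_{ji}$. The weight $\Lambda=\sum r_i\Lambda_i$
and the ring $\kk$ are fixed throughout. For $\alpha=\sum v_i\alpha_i$, put
$|\alpha|=\sum v_i$ and
\[S_\alpha=\bigotimes_{i\in I}\kk[x_{i,1},\dots,x_{i,v_i}]^{\Sym_{v_i}}.\]
Let $\kg\colon S_\alpha\to H^*(\fM_\alpha;\kk)$ and
$\ka\colon S_\alpha\to Z(R^\Lambda_\alpha)$ send
$e_j(x_{i,1},\dots,x_{i,v_i})$ to $c_{i;j}$ and to $e_{i;j}$, respectively.

Suppose that $\alpha=\beta+m\alpha_i$ with $\beta\in Q^+$ and $m\geq1$. If we
rename the last $m$ variables of color $i$, then $f\in S_\alpha$ becomes an
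element $f(x,z)$ of $S_\beta[z_1,\dots,z_m]$. Let
$\chi_j(z)=\prod_b(z-x_{j,b})\in S_\beta[z]$. For $g\in\Z[z_1,\dots,z_m]$,
define $E^{(m)}_i[g]\colon S_\alpha\to S_\beta$ by
\begin{equation}\label{eq:E}
E^{(m)}_i[g]f=\Res_z\Big(f(x,z)\,g(z)\prod_{a<b}(z_b-z_a)
\prod_{a=1}^m\Big(z_a^{-r_i}\prod_{j\in I}\chi_j(z_a)^{a_{ij}}\Big)\Big).
\end{equation}
Here we expand in the variables $z_a^{-1}$, and $\Res_z$ takes the coefficient
of $z_1^{-1}\cdots z_m^{-1}$.

\begin{theorem}\label{thm:rec}
Let $\kappa$ be either $\kg$ or $\ka$. For $\alpha\neq0$ and $f\in S_\alpha$,
\[\kappa(f)=0\iff \kappa\big(E^{(m)}_i[g]f\big)=0\quad
\text{for all $i\in I$, $1\leq m\leq v_i$ and $g\in\Z[z_1,\dots,z_m]$.}\]
\end{theorem}

\subsection{Quiver varieties}
We use the conventions of \cite[\S2]{Nak01}. Fix complex vector spaces $W_i$
of dimension $r_i$. A \emph{framed representation} consists of an $I$-graded
space $V$, a linear map in each direction along each edge, and graded maps
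$W\to V$ and $V\to W$. At the vertex $i$, the outgoing maps and the (signed)
incoming maps assemble into
\[V_i\xrightarrow{\ \sigma_i\ }T_i\xrightarrow{\ \tau_i\ }V_i,
\qquad T_i=W_i\oplus\bigoplus_{j\neq i}V_j^{\oplus(-a_{ij})}.\]
The representation is \emph{stable} if no non-zero graded subspace of $V$ is
preserved by the edge maps and killed by $V\to W$. Stability forces each
$\sigma_i$ to be injective. The variety $\fM_\alpha$ is the fine moduli space
of stable representations of dimension $\alpha$ with $\tau_i\sigma_i=0$ for
all $i$. Its \emph{core} $\fL_\alpha$ is the fiber over $0$ of the map to the
affine quotient. We need three facts.
\begin{enumerate}
\item[(Q1)] A point lies in $\fL_\alpha$ if and only if $W\to V$ is zero and
the edge maps act nilpotently \cite[Lem.~5.9]{Nak94}.
\item[(Q2)] The core is projective, and its inclusion in $\fM_\alpha$ is a
homotopy equivalence. Its integral homology is free and lies in even degrees,
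and the cycle map from the Chow group $A_*(\fL_\alpha)$ to
$H_*(\fL_\alpha;\Z)$ is bijective \cite[Prop.~2.3.8, Th.~7.3.5]{Nak01}.
\item[(Q3)] The $c_{i;j}$ generate the ring $H^*(\fM_\alpha;\Z)$
\cite[Th.~1.2]{MN}.
\end{enumerate}
By (Q2),
$H^*(\fM_\alpha;\kk)=H^*(\fM_\alpha;\Z)\otimes\kk=\Hom(A_*(\fL_\alpha),\kk)$.
Hence $\kg$ is surjective, by (Q3). If $\langle f,c\rangle\in\kk$ denotes the
value of $\kg(f)$ on a cycle $c$, then
\begin{equation}\label{eq:geodual}
\kg(f)=0\iff\langle f,c\rangle=0\quad\text{for all }c\in A_*(\fL_\alpha).
\end{equation}

\subsection{Hecke correspondences}
Let $\alpha=\beta+m\alpha_i$ as above. On $\fL_\beta$, the cokernel $\cC$ of
$\sigma_i$ is a vector bundle, and $\tau_i$ induces a map
$\bar\tau\colon\cC\to\cV_i$. Let $\pi_1\colon\fF\to\fL_\beta$ be the bundle of
flags $0=\cS_0\subset\cS_1\subset\dots\subset\cS_m\subset\cC$ with $\cS_a$ of
rank $a$, and put $z_a=c_1(\cS_a/\cS_{a-1})$. Restricting $\bar\tau$ gives a
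section $s$ of $\mathcal{H}om(\cS_m,\cV_i)$ on $\fF$. Let $\fP$ be its zero
scheme, which is projective.

At a point of $\fP$, let $\tilde V_i\subset T_i$ be the preimage of $\cS_m$,
and put $\tilde V_j=V_j$ for $j\neq i$. The inclusion
$\tilde V_i\subset T_i$ and the map $\tau_i\colon T_i\to V_i\subset\tilde V_i$
make $\tilde V$ a framed representation containing $V$. It satisfies the
equation at $i$ because $s$ vanishes, and the other equations are unchanged.
It is stable: a destabilizing subspace meets $V$ trivially, so it is
concentrated at $i$ and is killed by the inclusion $\tilde V_i\subset T_i$.
The edge maps send $\tilde V$ into $V$, so (Q1) holds for $\tilde V$. Ignoring
nilpotents, which do not affect Chow groups, we obtain a proper map
\[\pi_2\colon\fP\to\fL_\alpha,\qquad V\mapsto\tilde V.\]
Conversely, given $\tilde V\in\fL_\alpha$, a subspace $V_i\subset\tilde V_i$
of codimension $m$ containing $\im\tau_i$, and a complete flag in
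$\tilde V_i/V_i$, we get a point of $\fP$ over $\tilde V$. This too works in
families.

Let $s^!\colon A_*(\fF)\to A_*(\fP)$ be the refined Gysin map defined by $s$
\cite[\S\S6.2, 14.1]{Ful}. Its composite with the pushforward to $\fF$ is the
top Chern class of $\mathcal{H}om(\cS_m,\cV_i)$. Define
\[F^{(m)}_i[g]\colon A_*(\fL_\beta)\to A_*(\fL_\alpha),\qquad
c\mapsto\pi_{2*}\big(g(z)\cap s^!\pi_1^*c\big).\]

\begin{lemma}\label{lem:adj}
We have $\langle f,F^{(m)}_i[g]c\rangle=\pm\langle E^{(m)}_i[g]f,c\rangle$.
\end{lemma}
\begin{proof}
The bundle $\pi_2^*\cV_i$ is an extension of $\cS_m$ by $\pi_1^*\cV_i$, and
$\pi_2^*\cV_j=\pi_1^*\cV_j$ for $j\neq i$. The top Chern class of
$\mathcal{H}om(\cS_m,\cV_i)$ is $\pm\prod_a\chi_i(z_a)$. So, up to sign, the
left side is the degree on $\fF$ of
$f(x,z)g(z)\prod_a\chi_i(z_a)\cap\pi_1^*c$.

For a vector bundle $\cE$, let $\chi_\cE$ be the monic polynomial whose roots
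are the Chern roots. Let $\rho$ be the projection from the bundle of lines in
$\cE$, and let $z$ be the Chern class of the tautological line. For a
polynomial $G$, the definition of Segre classes \cite[\S\S3.1--3.2]{Ful} gives
\[\rho_*\big(G(z)\cap\rho^*c\big)=\pm\Res_z\big(G(z)/\chi_\cE(z)\big)\cap c.\]
This includes the case of rank zero, where both sides vanish. Now $\fF$ is a
tower of such bundles, with $\cE=\cC/\cS_{b-1}$ at step $b$, and
\[\frac1{\chi_\cE(z_b)}=\prod_{a<b}(z_b-z_a)\cdot z_b^{-r_i}\,\chi_i(z_b)
\prod_{j\neq i}\chi_j(z_b)^{a_{ij}}.\]
Push forward for $b=m,\dots,1$. Since $a_{ii}=2$, the result is
\eqref{eq:E}.
\end{proof}

\subsection{Generators for the Chow groups}

\begin{lemma}\label{lem:chow}
For $\alpha\neq0$, the images of the maps $F^{(m)}_i[g]$ span
$A_*(\fL_\alpha)$.
\end{lemma}
\begin{proof}
Let $N$ be their span, and let $Y\subset\fL_\alpha$ be an irreducible closed
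subvariety. The function $\varepsilon_i=\dim\coker\tau_i$ is upper
semicontinuous. By (Q1), the closed sets $\{\varepsilon_i\geq1\}$ cover
$\fL_\alpha$, so one of them contains $Y$. Fix this $i$. We show that
$[Y]\in N$ by descending induction on the generic value $m$ of $\varepsilon_i$
on $Y$, where $1\leq m\leq v_i$.

Over a dense open subset of $Y$, $\coker\tau_i$ is a trivial bundle of rank
$m$. A complete flag in it gives a section of $\pi_2$. The closure
$Y'\subset\fP$ of the image of this section satisfies $\pi_{2*}[Y']=[Y]$.

Let $U\subset\fL_\beta$ be the open set where $\varepsilon_i=0$, and put
$\fP_U=\fP\cap\pi_1^{-1}(U)$. Over $U$, the map $\bar\tau$ is locally the
projection onto a direct summand. Hence $\fP_U\to U$ is the bundle of flags
$\cS_1\subset\dots\subset\cS_m$ in the vector bundle $\ker\bar\tau$, and $s$
is a regular section on $\pi_1^{-1}(X)$ for every subvariety $X\subset U$. It
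follows that $s^!\pi_1^*c$ restricts on $\fP_U$ to the flat pullback of
$c|_U$. Every cycle on $U$ extends to $\fL_\beta$. So, by the projective
bundle theorem \cite[Th.~3.3]{Ful}, the restrictions of the classes
$g(z)\cap s^!\pi_1^*c$ span $A_*(\fP_U)$.

By excision \cite[Prop.~1.8]{Ful}, $[Y']$ is a sum of such classes and a cycle
on $\fP\setminus\fP_U$. Since
$\varepsilon_i\circ\pi_2=m+\varepsilon_i\circ\pi_1$, the pushforward of the
last cycle is supported where $\varepsilon_i>m$. It lies in $N$ by induction,
and therefore so does $[Y]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rec} for $\kg$]
By \eqref{eq:geodual} and Lemma~\ref{lem:chow}, $\kg(f)=0$ if and only if
$\langle f,F^{(m)}_i[g]c\rangle=0$ for all $i,m,g,c$. Now apply
Lemma~\ref{lem:adj}, and then \eqref{eq:geodual} for $\alpha-m\alpha_i$.
\end{proof}

\section{The KLR algebras and a residue trace}\label{sec:alg}

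\subsection{The polynomial representation}
Let $R_n=\bigoplus_{|\alpha|=n}R_\alpha$ be the KLR algebra over $\kk$ for the
polynomials $Q_{ij}(u,v)=(v-u)^{d_{ij}}(u-v)^{d_{ji}}$, $i\neq j$. We recall
its standard realization. Put
$P_n=\bigoplus_{\nu\in I^n}\kk[y_1,\dots,y_n]e(\nu)$, where the $e(\nu)$ are
orthogonal idempotents. Let $K_n$ be obtained from $P_n$ by inverting all
$y_a$ and all $y_a-y_b$ with $a\neq b$. The group $\Sym_n$ acts on $K_n$ by
permuting the variables and the entries of $\nu$. We write elements of
$K_n\rtimes\Sym_n$ as $h=\sum_wh_ww$. Set
\[\zeta_{ab}=\sum_\nu(y_b-y_a)^{d_{\nu_a\nu_b}-\delta_{\nu_a\nu_b}}e(\nu),
\qquad\iota_{ab}=\sum_{\nu:\,\nu_a=\nu_b}e(\nu),
\qquad\lambda_a=\sum_\nu y_a^{r_{\nu_a}}e(\nu).\]
The group $\Sym_n$ acts on these elements by permuting their indices. For
$s_a=(a,a+1)$, let
\begin{equation}\label{eq:psi}
\psi_a=(s_a+\iota_{a,a+1})\,\zeta_{a,a+1}
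=\zeta_{a+1,a}\,s_a+\iota_{a,a+1}\,\zeta_{a,a+1}.
\end{equation}
Choose any reduced word for each $w\in\Sym_n$, and let $\psi_w$ be the
corresponding product. The basis theorem and the faithfulness of the
polynomial representation (\cite{KL1,KL2}, \cite[Th.~3.7, Prop.~3.12]{Rou})
say the following.
\begin{quote}
The algebra $R_n$ is the subalgebra of $K_n\rtimes\Sym_n$ generated by $P_n$
and the $\psi_a$. The $\psi_w$ form a basis of $R_n$, both as a left and as a
right $P_n$-module.
\end{quote}
In particular, $R_n$ is free on either side over $R_{n-m}\otimes R_m$, with a
basis indexed by shortest coset representatives. By \eqref{eq:psi}, the
$\psi_w$ are \emph{triangular}:
$\psi_w\in K_n^\times w+\sum_{u<w}K_nu$ in the Bruhat order.

The cyclotomic ideal is $C_n=R_n\lambda_1R_n$, with $C_0=0$, and
$R_n/C_n=\bigoplus_{|\alpha|=n}R^\Lambda_\alpha$. For $f\in S_\alpha$, define
$\hat f=\sum_\nu f(y)e(\nu)\in R_\alpha$ by substituting the $y_a$ with
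$\nu_a=i$ for the variables of color $i$. This element is $\Sym_n$-invariant,
hence central, and $\ka(f)$ is its class modulo $C_n$.

\subsection{The trace}
Expand elements of $K_n$ as series, using
$(y_b-y_a)^{-1}=\sum_{k\geq0}y_a^ky_b^{-k-1}$ for $a<b$. Let
$\Res\colon K_n\to\kk$ be the sum over $\nu$ of the coefficients of
$y_1^{-1}\cdots y_n^{-1}e(\nu)$. Define $t=t_n\colon R_n\to\kk$ by
\[t_n(h)=\Res(h_{\id}\,\Omega_n),\qquad
\Omega_n=\prod_a\lambda_a^{-1}\prod_{a\neq b}\zeta_{ab}^{-1}.\]
The element $\Omega_n$ is $\Sym_n$-invariant, and $t_0$ is the identity of
$\kk$.

\begin{lemma}\label{lem:trace}
We have $t(hh')=t(h'h)$ for all $h,h'\in R_n$, and $t(C_n)=0$.
\end{lemma}
\begin{proof}
The first claim is clear for $h'\in P_n$, so take $h'=\psi_a$. By
\eqref{eq:psi},
\[t(\psi_ah)-t(h\psi_a)=\Res\big(s_a(G)-G\big),\qquad
G=h_{s_a}\zeta_{a,a+1}\Omega_n.\]
The transposition $s_a$ preserves the order of every pair of indices other
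than $\{a,a+1\}$. So $\Res s_a(G)=\Res G$, provided that $G$ can be written
without $y_a-y_{a+1}$ in its denominator.

To check this, take $c\notin\{a,a+1\}$ and $b\neq c$. The operator
$h\mapsto y_bh-hy_c$ preserves $R_n$, and it multiplies $h_w$ by
$y_b-y_{w(c)}$. The composite of all these operators kills $h_w$ for
$w\notin\{\id,s_a\}$, and multiplies the other two coefficients by
$d=\prod_{b,c}(y_b-y_c)$. By triangularity, the result lies in
$P_n+P_n\psi_a$. Hence $h_{s_a}\in d^{-1}\zeta_{a+1,a}P_n$. The factors
$\zeta_{a+1,a}\zeta_{a,a+1}$ now cancel against $\Omega_n$, and
$\pm(y_a-y_{a+1})$ is not a factor of $d$. So $G$ has the required form.

Finally, the denominators of $h_{\id}$ are products of differences. The
expansion of $\lambda_1h_{\id}\Omega_n$ therefore has no negative powers of
$y_1$. Thus $t(\lambda_1R_n)=0$, and $t(C_n)=0$ by the first claim.
\end{proof}

For $n=1$, the next result says that $h$ is divisible by $y^r$ if $h/y^r$ has
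no principal part. The general proof applies this idea to the last variable.

\begin{proposition}\label{prop:radical}
If $h\in R_n$ and $t_n(R_nh)=0$, then $h\in C_n$.
\end{proposition}
\begin{proof}
We use induction on $n$; the case $n=0$ is trivial. Let
$B=R_{n-1}\otimes R_1\subset R_n$. This is a sum of copies of $R_{n-1}[y_n]$,
one for each last label $i\in I$. The element
$D=y_n\prod_{a<n}(y_n-y_a)$ is central in $B$ and monic in $y_n$. So elements
of $\tilde B=B[D^{-1}]$ expand as Laurent series in $y_n^{-1}$ with
coefficients in $R_{n-1}$, one series for each $i$. The two-sided ideal
$J=C_{n-1}\tilde B$ consists of the elements whose coefficients all lie in
$C_{n-1}$. In particular, $J\cap B=C_{n-1}B$.

\smallskip\noindent\emph{Step 1: the leading term of the cyclotomic relation.}
The permutations $\gamma_a=s_a\cdots s_{n-1}$, for $1\leq a\leq n$, represent
$\Sym_n/\Sym_{n-1}$. We have
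$\psi_a\gamma_{a+1}=(\gamma_a+\gamma_{a+1}\iota_{an})\zeta_{an}$. If $b>a+1$,
then $\psi_a$ lies in $B$ and commutes with $\gamma_b$. Descending induction
on $a$ gives
\begin{equation}\label{eq:tri}
\psi_a\cdots\psi_{n-1}\in\gamma_a\prod_{b=a}^{n-1}\zeta_{bn}
+\sum_{b>a}\gamma_b\tilde B.
\end{equation}
The $\zeta_{bn}$ are units of $\tilde B$, and
$R_n=\bigoplus_a\psi_a\cdots\psi_{n-1}B$. So the left $R_n$-module
$M=R_n\tilde B$ satisfies
\begin{equation}\label{eq:M}
M=\bigoplus_a\gamma_a\tilde B=\bigoplus_a\psi_a\cdots\psi_{n-1}\tilde B,
\qquad MJ\cap R_n=R_nC_{n-1}\subset C_n.
\end{equation}
Take $a=1$ in \eqref{eq:tri}, and multiply on the left by $\lambda_1$. We have
$\lambda_1\gamma_1=\gamma_1\lambda_n$, while
$\lambda_1\gamma_b=\gamma_b\lambda_1\in MJ$ for $b>1$. Therefore
\begin{equation}\label{eq:xi}
\xi:=\gamma_1\lambda_n\prod_{b<n}\zeta_{bn}
\ \in\ \lambda_1\psi_1\cdots\psi_{n-1}+MJ\ \subset\ C_n+MJ.
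\end{equation}

\smallskip\noindent\emph{Step 2: the residue in $y_n$.}
Define $\eta\colon K_n\rtimes\Sym_n\to K_n\rtimes\Sym_{n-1}$ by
\[\eta(x)=\theta\sum_{w\in\Sym_{n-1}}x_ww,\qquad
\theta=\Omega_n/\Omega_{n-1}
=\lambda_n^{-1}\prod_{b<n}(\zeta_{bn}\zeta_{nb})^{-1}\in\tilde B.\]
Since $\theta$ is $\Sym_{n-1}$-invariant, $\eta$ is left and right linear over
$K_n\rtimes\Sym_{n-1}$. By \eqref{eq:M}, $\eta(R_n)\subset\tilde B$. Taking
the residue in $y_n$ first, we see that, for $x\in R_n$, the number $t_n(x)$
is $t_{n-1}$ of the coefficient of $y_n^{-1}$ in $\eta(x)$, summed over the
last label.

Now let $x\in R_nh$. Then $t_n(Bx)=0$, so
$t_{n-1}(R_{n-1}x')=0$ for each coefficient $x'$ of a negative power of $y_n$
in $\eta(x)$. By induction, these coefficients lie in $C_{n-1}$. Hence
\begin{equation}\label{eq:BJ}
\eta(R_nh)\subset B+J.
\end{equation}

\smallskip\noindent\emph{Step 3: division by $\xi$.}
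Let $B'=\gamma_1B\gamma_1^{-1}=R_1\otimes R_{n-1}$. As
$\lambda_n\prod_{b<n}\zeta_{bn}$ commutes with $B$, we have $B'\xi=\xi B$. For
$1\leq a\leq n$, put $u_a=\psi_{a-1}\cdots\psi_1$ and
$u'_a=\psi_{n-1}\cdots\psi_a$, so that
$R_n=\bigoplus_au_aB'=\bigoplus_aBu'_a$.

The element $\eta(x\xi)$ depends only on the terms $x_ww$ with $w(1)=n$. It
therefore vanishes when $x$ is a product of $\psi$'s that omits one of
$\psi_1,\dots,\psi_{n-1}$. For $x=\psi_{n-1}\cdots\psi_1$, the only such term
is $\big(\prod_{b<n}\zeta_{nb}\big)\gamma_1^{-1}$, and so $\eta(x\xi)=1$.
Applied to the $u'_a$, this shows that $\eta(R_n\xi)\subset B$. It also shows
that $\eta(u'_au_b\xi)$ is $0$ for $a>b$ and $1$ for $a=b$. Thus the matrix
$\big(\eta(u'_au_b\xi)\big)_{a,b}$ is invertible over $B$.

By triangularity, $K_n\rtimes\Sym_n=R_nK_n$. Since $\xi$ is a unit in this
algebra, it also equals $R_nK_n\xi=\sum_bu_b\xi BK_n$. So we can write
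$h=\sum_bu_b\xi x_b$ with $x_b\in K_n\rtimes\Sym_{n-1}$, and then
\[\eta(u'_ah)=\sum_b\eta(u'_au_b\xi)\,x_b.\]
Inverting the matrix and using \eqref{eq:BJ}, we find that $x_b\in B+J$. Since
$\xi B=B'\xi$ and $\xi\in M$, it follows that $h\in R_n\xi+MJ$. By
\eqref{eq:xi}, $h\in C_n+MJ$. Finally $h\in R_n$, so \eqref{eq:M} gives
$h\in C_n$.
\end{proof}

Lemma~\ref{lem:trace} and Proposition~\ref{prop:radical} show that $C_n$ is
the radical of $t$. In particular,
\begin{equation}\label{eq:algdual}
\ka(f)=0\iff t(\hat fh)=0\quad\text{for all }h\in R_\alpha.
\end{equation}

\subsection{Comparison of the kernels}
Let $\alpha=\beta+m\alpha_i$ and $n=|\alpha|$. The nilHecke algebra
$\NH_m=R_{m\alpha_i}$ sits on the last $m$ strands of $R_\alpha$, and we write
$z_a=y_{n-m+a}$ for its dots. Let
\[\partial=\psi_{w_0}=\prod_{a<b}(z_b-z_a)^{-1}\sum_{w\in\Sym_m}
\operatorname{sgn}(w)\,w\in\NH_m.\]
Recall that $\NH_m$ is the endomorphism algebra of $\kk[z]$ over the symmetric
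polynomials, and is spanned by the elements $g\partial g'$ with
$g,g'\in\Z[z]$ (\cite[\S2.2]{KL1}, \cite[\S3.1]{Rou}).

\begin{lemma}\label{lem:cocenter}
For $\alpha\neq0$, the algebra $R_\alpha$ is spanned by commutators and the
elements $h\otimes g(z)\partial$, where $i\in I$, $1\leq m\leq v_i$,
$h\in R_{\alpha-m\alpha_i}$ and $g\in\Z[z_1,\dots,z_m]$.
\end{lemma}
\begin{proof}
Let $N$ be the span. It contains each $R_{\alpha-m\alpha_i}\otimes\NH_m$,
because $h\otimes g\partial g'$ and $h\otimes g'g\partial$ differ by a
commutator. Fix $i$. Let $\be_m\in R_\alpha$ be the sum of the $e(\nu)$ for
which $\nu$ ends in $m$ copies of $i$; it is zero for $m>v_i$. We show that
$R_\alpha\be_mR_\alpha\subset N$ for $m\geq1$, by descending induction on $m$.
This suffices, because the idempotents $\be_1$ for the various $i$ sum to $1$.

Modulo commutators, it is enough to consider $\be_mR_\alpha\be_m$. This is the
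sum of the spaces $\be_m\psi_w\be_m(R_{\alpha-m\alpha_i}\otimes\NH_m)$, where
$w$ is increasing on the first $n-m$ letters and on the last $m$ letters. The
space for $w=\id$ lies in $N$. If $w\neq\id$, then $w(n-m)>n-m$. The strand
starting in position $n-m$ must then have label $i$, so
$\be_m\psi_w\be_m=\be_m\psi_w\be_{m+1}$, and induction applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rec} for $\ka$]
Let $\beta=\alpha-m\alpha_i$ and $h\in R_\beta$. The identity coefficient of
$h\otimes g\partial$ is $h_{\id}\,g(z)\prod_{a<b}(z_b-z_a)^{-1}$. We have
$(\zeta_{ab}\zeta_{ba})^{-1}e(\nu)=\pm(y_a-y_b)^{a_{\nu_a\nu_b}}e(\nu)$. Hence,
on the idempotents of $R_\beta\otimes\NH_m$,
\[\Omega_n=\pm\,\Omega_{n-m}\prod_{a<b}(z_b-z_a)^2
\prod_{a=1}^m\Big(z_a^{-r_i}\prod_{j\in I}\hat\chi_j(z_a)^{a_{ij}}\Big),\]
with a sign that depends only on $\beta$, $i$ and $m$. Taking the residues in
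$z$ first and comparing with \eqref{eq:E}, we obtain
\begin{equation}\label{eq:algadj}
t_n\big(\hat f\,(h\otimes g\partial)\big)=\pm\,t_{n-m}(\hat f'h),
\qquad\text{where } f'=E^{(m)}_i[g]f.
\end{equation}
Since $\hat f$ is central, $t(\hat f\,\cdot\,)$ kills commutators. By
\eqref{eq:algdual} and Lemma~\ref{lem:cocenter}, $\ka(f)=0$ if and only if the
left side of \eqref{eq:algadj} vanishes for all $i,m,g,h$. Now apply
\eqref{eq:algdual} for $\beta$ to the right side.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}\textup{(1)--(2)}]
For $\alpha=0$, both $\kg$ and $\ka$ are the identity of $\kk$.
Theorem~\ref{thm:rec} and induction on $|\alpha|$ give $\ker\kg=\ker\ka$ for
every $\alpha$. The map $\kg$ is surjective and the image of $\ka$ is the JM
center, so (1) follows. Part (2) follows from (1), since
$H^*(\fM_\alpha;\kk)$ has finite dimension.
\end{proof}

\section{Affine type A}\label{sec:A}

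From now on, $\kk$ is a field. The algebra $\HH_n$ is generated by
$T_0,\dots,T_{n-1}$, subject to the braid relations of type $B_n$ and the
relations $\prod_{k=1}^r(T_0-Q_k)=0$ and $(T_a-q)(T_a+1)=0$ for $a\geq1$. Its
Jucys--Murphy elements are $L_1=T_0$ and $L_{a+1}=q^{-1}T_aL_aT_a$. They
commute, and symmetric polynomials in them are central \cite{AK}. Let
$\mathscr P^r_n$ be the set of $r$-multipartitions of $n$. We quote two
results, both of which are also inputs in \cite{HMSW}.

\begin{theorem}[{\cite[Main Theorem]{BK}, \cite[Th.~3.4]{Ros}}]\label{thm:BK}
\hfill
\begin{enumerate}
\item Let $q\neq1$. Let $\Gamma$ have vertex set
$I=\bigcup_kq^\Z Q_k\subset\kk^\times$ and arrows $i\to qi$, and put
$r_i=\#\{k\mid Q_k=i\}$. Then
$\HH_n\cong\bigoplus_{|\alpha|=n}R^\Lambda_\alpha$. Under this isomorphism,
$e(\nu)$ is the projection onto the simultaneous generalized $\nu$-eigenspace
of $L_1,\dots,L_n$, and $y_ae(\nu)=(1-\nu_a^{-1}L_a)e(\nu)$.
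\item If $\kk$ has characteristic $e$ and $\Gamma$ is an oriented $e$-cycle,
then $\bigoplus_{|\alpha|=n}R^\Lambda_\alpha$ is a degenerate cyclotomic Hecke
algebra of rank $n$ and level $r=\sum r_i$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Th.~1.4]{HS1}, \cite[Th.~1]{Bru}}]\label{thm:dim}
The center of $\HH_n$ has dimension $|\mathscr P^r_n|$. So does the center of
a degenerate cyclotomic Hecke algebra of rank $n$ and level $r$.
\end{theorem}

In Theorem~\ref{thm:BK}(1), the graph is a union of cycles or of infinite
lines. Theorem~\ref{thm:A}(1) applies in either case, because $\fM_\alpha$ and
$R^\Lambda_\alpha$ depend only on the finite subgraph that supports $\alpha$.

\begin{lemma}\label{lem:count}
In both cases of Theorem~\ref{thm:BK}, the center of each $R^\Lambda_\alpha$
is its JM center.
\end{lemma}
\begin{proof}
By Theorems~\ref{thm:A}(1) and~\ref{thm:dim}, it suffices to prove that
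\[\sum_{|\alpha|=n}\dim H^*(\fM_\alpha;\kk)=|\mathscr P^r_n|.\]
By (Q2), each term is an Euler characteristic. The generating functions of
both sides are multiplicative under disjoint unions of graphs, so we may
assume that $\Gamma$ is connected. By stability, $\fM_\alpha$ is empty unless
every component of the support of $\alpha$ meets the support of $\Lambda$. For
fixed $n$, we may therefore replace a line by a long cycle. For a cycle, a
torus acts on $\bigsqcup_{|\alpha|=n}\fM_\alpha$ with finitely many fixed
points, indexed by $\mathscr P^r_n$ \cite[Prop.~3.8]{FM}. The Euler
characteristic is the number of fixed points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}\textup{(3)}]
We must show that the JM center is the whole center. This property is
unaffected by extending $\kk$. It is also independent of the orientation:
reversing an arrow between $i$ and $j$ negates $Q_{ij}$, which is undone by
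negating $\psi_ae(\nu)$ whenever $(\nu_a,\nu_{a+1})=(i,j)$. If $\Gamma$ is a
single $e$-cycle, we may assume that $\Lambda\neq0$, and
Lemma~\ref{lem:count} applies. For $p=e$ we use case (2) of
Theorem~\ref{thm:BK}, and otherwise case (1), with $q$ a primitive $e$th root
of unity.

It remains to treat a disjoint union $\Gamma'\sqcup\Gamma''$. Write
$\alpha=\alpha'+\alpha''$ accordingly. Let $\be$ be the sum of the $e(\nu)$ in
which all labels from $\Gamma'$ come first. When $\nu_a$ and $\nu_b$ lie in
different parts, $\zeta_{ab}e(\nu)=e(\nu)$. So crossings between the two parts
are invertible, and $R_\alpha\be R_\alpha=R_\alpha$. Moreover,
$\be R_\alpha\be=R_{\alpha'}\otimes R_{\alpha''}$, and $t$ restricts to
$t\otimes t$ on this algebra. Dividing by the radicals of these forms gives
$\be R^\Lambda_\alpha\be\cong R^\Lambda_{\alpha'}\otimes R^\Lambda_{\alpha''}$.
Thus multiplication by $\be$ identifies $Z(R^\Lambda_\alpha)$ with
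$Z(R^\Lambda_{\alpha'})\otimes Z(R^\Lambda_{\alpha''})$, compatibly with the
$e_{i;j}$. Induction on the number of components completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Lemma~\ref{lem:count}, $Z(\HH_n)$ is generated by the identity elements
$1_\alpha$ of the summands $R^\Lambda_\alpha$ and their elements $e_{i;j}$.
The Chinese remainder theorem gives polynomials $p_i$ such that
$p_i(L_a)=\sum_{\nu:\,\nu_a=i}e(\nu)$ for every $a$. Put
$\ell_i(T)=(1-T/i)\,p_i(T)$. Then
\[1_\alpha=\sum_\nu p_{\nu_1}(L_1)\cdots p_{\nu_n}(L_n),\qquad
e_{i;j}=1_\alpha\,e_j\big(\ell_i(L_1),\dots,\ell_i(L_n)\big),\]
where $\nu$ runs over the sequences with $\sum_a\alpha_{\nu_a}=\alpha$. Both
expressions are symmetric polynomials in $L_1,\dots,L_n$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:B} needs only a lower bound on the dimension of the JM
center, and hence only the inclusion $\ker\ka\subset\ker\kg$. For this,
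Proposition~\ref{prop:radical} and Lemma~\ref{lem:cocenter} can be skipped.
Indeed, $\ka(f)=0$ implies $t(\hat fR_\alpha)=0$ by Lemma~\ref{lem:trace}. The
latter condition passes from $f$ to each $E^{(m)}_i[g]f$ by \eqref{eq:algadj},
so it implies $\kg(f)=0$ by Section~\ref{sec:geo} and induction.
\end{remark}

\end{document}
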